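\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newcommand{\T}{\mathrm{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{\bf When Is Maximum Likelihood Efficient for Semiparametric Regression Models with Interval-Censored Multi-State Data?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interval-censored multi-state data can be analyzed by nonparametric maximum likelihood under proportional intensity models with random effects. Gu, Zeng, Heiss and Lin stated that the estimator of the finite-dimensional parameter attains the semiparametric efficiency bound. We replace this statement by a necessary and sufficient condition. The first-order expansion of the estimator contains an additional term, a weighted L\'evy area of the errors in the cumulative intensities. If the weight vanishes, the estimator is efficient. Otherwise, every limit law is the efficient normal law convolved with a law that has no finite atom, so confidence intervals based on the bound undercover. For models with time-independent covariates and a random intercept, we show that the second case is generic as soon as two transitions compete or follow one another, even with constant baseline intensities. We also show that the estimated cumulative intensities converge at rate $n^{-1/3}$ in $L_2$, and at rate $(\log n/n)^{1/3}$ uniformly away from the origin.
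\end{abstract}

\noindent{\it Keywords:} Convolution theorem; L\'evy area; Nonparametric likelihood; Product integral; Random effects; Semiparametric efficiency

\section{Introduction}

Cohort studies of chronic disease usually record the stage of a participant only at clinic visits. The time at which a stage was entered is never seen, and several stages may be passed between two visits. Regression analysis of such interval-censored multi-state data should relate the transition intensities to risk factors without prescribing the form of the baseline intensities.

For failure times, the nonparametric maximum likelihood estimator (NPMLE) of the regression parameters is efficient, although the baseline function is estimated only at rate $n^{-1/3}$ (Huang, 1996; Zeng et al., 2016, 2017). For competing risks with current status data and no covariates, Groeneboom et al.\ (2008) obtained rates and the pointwise limit law, and Malov (2019) obtained a uniform rate. Gomon and Putter (2024) gave an algorithm for acyclic models without covariates. The closest work is that of Gu et al.\ (2022), who introduced the NPMLE for acyclic proportional intensity models with random effects. Their main result, Theorem 2, asserts that its finite-dimensional component is asymptotically normal and efficient. Gu et al.\ (2025) extended the framework to an exactly observed absorbing state.

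The proof of Gu et al.\ (2022) bounds a second-order remainder by the squared $L_2$ error of the cumulative intensities. This bound fails for product integrals of matrices that do not commute. If $\Delta_e$ and $\Delta_f$ are the errors for two transitions, the remainder contains the signed area $\int\Delta_e\,d\Delta_f$. For $\Delta_e(t)=h\sin(t/h)$ and $\Delta_f(t)=h\{1-\cos(t/h)\}$, this area has order $h$, not $h^2$. Such terms are well known in the theory of differential equations driven by rough signals (Sussmann, 1991; Lyons, 1998). The statistical question is whether they affect the NPMLE.

In this article, we show that they do. We establish rates of convergence and a corrected first-order expansion. We then prove that the area term is non-degenerate whenever its weight is not identically zero, which gives an exact criterion for efficiency. Finally, we show that the criterion fails generically in a class that includes the three-state progressive model used by Gu et al.\ (2022).

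\section{Theory and Methods}

\subsection{Models, Data, and Likelihood}

There are $K$ states, and the possible direct transitions form the edge set $\cD$ of a directed acyclic graph. The states are numbered so that $j<k$ for every $e=(j,k)\in\cD$, and $\cD_j$ is the set of edges leaving $j$. Let $G_e$ be the $K\times K$ matrix with $1$ in position $(j,k)$, $-1$ in position $(j,j)$, and zeros elsewhere. Given covariates $X(\cdot),Z(\cdot)$ and a random effect $b\sim N(0,\Sigma(\gamma))$, the process is Markov with cumulative intensity matrix
\[
\sum_{e\in\cD}G_e\int_0^t r_e\,d\Lambda_e,\qquad r_e(t)=\exp\{\beta_e^\T X(t)+b^\T Z(t)\}.
\]
Its product integral over $(t,t']$ is the transition matrix $P(t,t')$. Write $\theta=(\beta,\gamma)$, $\Lambda=(\Lambda_e)_{e\in\cD}$ and $\psi=(\theta,\Lambda)$, with true value $\psi_0$. The random effect may also be absent or have a known covariance matrix, in which case $\theta=\beta$.

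A subject is found in states $S_0,\dots,S_N$ at times $0=\tau_0<\tau_1<\dots<\tau_N\le\tau$. We call $(S_0,X,Z,N,\tau_1,\dots,\tau_N)$ the design. It is independent of $b$, and the examination times are independent of $b$ and the process given $(S_0,X,Z)$. The likelihood of one subject is
\begin{equation}\label{lik}
p_\psi=E_b\prod_{l=1}^N P(\tau_{l-1},\tau_l)^{(S_{l-1},S_l)},\qquad p_0=p_{\psi_0}.
\end{equation}
We observe $n$ independent subjects with law $\PP$, empirical measure $\PP_n$ and empirical process $\GG_n=n^{1/2}(\PP_n-\PP)$.

\subsection{Nonparametric Maximum Likelihood Estimation}

We study the estimator defined by the latent Poisson construction in Section 2.2 of Gu et al.\ (2022). Each $\Lambda_e$ is a step function with jumps $\Lambda_e\{t\}\in[0,\infty]$ at the pooled examination times. The matrix $P(t,t')$ is the ordered product, over the jump times in $(t,t']$, of the matrices $R(z)$ with entries
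\[
R(z)^{(j,j)}=\exp\Bigl(-\sum_{f\in\cD_j}z_f\Bigr),\qquad
R(z)^{(j,k)}=(1-e^{-z_e})\exp\Bigl(-\sum_{f\in\cD_j,\,f\ne e}z_f\Bigr)
\]
for $e=(j,k)\in\cD$, and zero otherwise. Here $z_e=r_e(t)\Lambda_e\{t\}$ at the jump time $t$. This is the likelihood that their EM algorithm maximizes. They also display the linearization $I+\sum_e z_eG_e$, but that matrix has negative entries for large $b$. The NPMLE $\wh\psi=(\wh\theta,\wh\Lambda)$ is any measurable maximizer of $\PP_n\log p_\psi$ with $\theta$ in a set $\Theta$. We write $\wh\Delta=\wh\Lambda-\Lambda_0$.

\subsection{Scores and Commutators}

For a matrix $F$ and $t\in(\tau_{l-1},\tau_l]$, evaluate \eqref{lik} at $\psi_0$ with $P(\tau_{l-1},\tau_l)$ replaced by $P(\tau_{l-1},t)FP(t,\tau_l)$, and divide by $p_0$. Call the result $\mathcal K_t(F)$, and set it to zero for $t>\tau_N$. With $[G_e,G_f]=G_eG_f-G_fG_e$, define
\[
B_e(t)=\mathcal K_t\{r_e(t)G_e\},\qquad C_{ef}(t)=\mathcal K_t\{r_e(t)r_f(t)[G_e,G_f]\}.
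\]
The commutator is nonzero exactly when $e\ne f$ leave the same state, or one of them starts where the other ends.

Let $B=(B_e)_{e\in\cD}$ and $J_l=B(\tau_l)-B(\tau_l+)$, and let $s_\theta$ be the score for $\theta$. The score for a change of $(\theta,\Lambda)$ in the direction $(u,v)$ is
\begin{equation}\label{score}
s(u,v)=u^\T s_\theta+\int B^\T dv
=u^\T s_\theta+\sum_{l=1}^NJ_l^\T v(\tau_l)-\int(\partial_tB)^\T v\,dt .
\end{equation}
Let $\nu$ be Lebesgue measure on $[0,\tau]$ plus a unit mass at $\tau$. The last expression defines $s(u,v)$ for all $v\in L_2(\nu)$. By Lemma~\ref{Linv} below, the nuisance tangent space is $\{s(0,v):v\in\cH\}$, where $\cH=L_2(t^{-1}\nu(dt))$. The efficient score is therefore $\wt s=s_\theta-s(0,H)$, where $H$ has one element of $\cH$ for each component of $\theta$. Put
\[
\cI=E(\wt s\,\wt s^{\,\T}),\qquad w_{ef}(t)=E\{\wt s\,C_{ef}(t)\}\quad(0<t\le\tau).
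\]
The efficiency bound is $\cI^{-1}$. Finally, fix a total order $\prec$ on $\cD$ in which edges leaving higher-numbered states come first.

\section{Asymptotic Theory}

We use the following conditions.

\begin{condition}\label{c1}
The set $\Theta$ is compact and convex and contains $\theta_0$ in its interior. The matrix $\Sigma(\gamma)$ is smooth and positive definite on a neighborhood of $\Theta$. Each $\Lambda_{0e}$ has a positive continuous derivative $\lambda_{0e}$ on $[0,\tau]$.
\end{condition}

\begin{condition}\label{c2}
The paths of $X$ and $Z$ are continuously differentiable. They and their derivatives are bounded by a constant.
\end{condition}

\begin{condition}\label{c3}
Every non-absorbing state is the initial state with positive probability.
\end{condition}

\begin{condition}\label{c4}
We have $N\ge1$, and $\tau_l-\tau_{l-1}\ge\eta$ for $l\ge2$ and a constant $\eta>0$. Given $(S_0,X,Z)$, the mean measure of the points $\tau_1,\dots,\tau_N$ has a $\nu$-density between two positive constants, and the mean measure of the pairs $(\tau_l,\tau_{l'})$, $1\le l<l'\le N$, has a $\nu\otimes\nu$-density bounded by a constant.
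\end{condition}

\begin{condition}\label{c5}
If $\Lambda$ is continuous and $p_\psi=p_0$ almost surely, then $\psi=\psi_0$.
\end{condition}

\begin{condition}\label{c6}
If $v\in L_2(\nu)$ and $s(u,v)=0$ almost surely, then $u=0$ and $v=0$.
\end{condition}

\begin{condition}\label{c7}
The functions $\lambda_0$, $\partial_tX$ and $\partial_tZ$ are Lipschitz. Given $(S_0,X,Z)$, the vector $(N,\tau_1,\dots,\tau_N)$ has a density with respect to counting measure and $\nu^N$. As a function of $\tau_l\in(0,\tau)$ with values in $L_1(\nu^{N-1})$, this density has bounded variation for each $l$, and it is Lipschitz near zero for $l=1$. All these bounds are uniform in $(S_0,X,Z)$.
\end{condition}

\begin{condition}\label{c8}
There is a bounded function $\varphi$ of one observation such that $E\{\varphi\, s(u,v)\}=u$ for all $u$ and $v\in\cH$, and $E\{\varphi\, C_{ef}(t)\}=0$ for all $e,f,t$.
\end{condition}

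\begin{remark}
Conditions \ref{c1}--\ref{c6} correspond to the six conditions of Gu et al.\ (2022). Their fourth condition asks both that the examination times have support $[0,\tau]$ and that $\tau_1\ge\eta$, which is impossible. We let $\tau_1$ approach zero, as it does in their simulations, and we assume two-sided bounds on the density. Conditions \ref{c5} and \ref{c6} express identifiability and nonsingular information. Condition \ref{c7} is needed only for Theorem~\ref{t2}. Condition \ref{c8} is needed only for Theorem~\ref{t3}; it says that $\theta$ is not confounded with the commutators. Section~\ref{app} verifies Conditions \ref{c5}, \ref{c6} and \ref{c8} in a concrete class. The simplest scheme meeting the requirements of Conditions \ref{c4} and \ref{c7} has $N=1$ and $\tau_1$ distributed proportionally to $\nu$.
\end{remark}

The first two theorems give the rates of convergence and the corrected expansion.

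\begin{theorem}\label{t1}
Under Conditions \ref{c1}--\ref{c6}, $|\wh\theta-\theta_0|+\|\wh\Delta\|_{L_2(\nu)}=O_p(n^{-1/3})$. For every $t_1\in(0,\tau)$,
\[
\sup_{t_1\le t\le\tau}|\wh\Delta(t)|=O_p\{(\log n/n)^{1/3}\}.
\]
\end{theorem}

\begin{theorem}\label{t2}
Under Conditions \ref{c1}--\ref{c7},
\[
n^{1/2}(\wh\theta-\theta_0)=\cI^{-1}\GG_n\wt s
-n^{1/2}\,\cI^{-1}\sum_{e\prec f}\int_0^\tau w_{ef}\,\wh\Delta_e\,d\wh\Delta_f+o_p(1).
\]
\end{theorem}

For a vector $a\ne0$, write
\[
T_n=n^{1/2}a^\T(\wh\theta-\theta_0),\quad T_n^*=a^\T\cI^{-1}\GG_n\wt s,\quad A_n=T_n-T_n^*,\quad \sigma_a^2=a^\T\cI^{-1}a .
\]
We regard $A_n$ as an element of $[-\infty,\infty]$, so that every subsequence of $(T_n^*,A_n)$ has a further subsequence that converges in distribution.

\begin{theorem}\label{t3}
Assume Conditions \ref{c1}--\ref{c6} and \ref{c8}. Suppose that $a^\T\cI^{-1}w_{ef}(t)\ne0$ for some $e,f$ and $t\in(0,\tau)$. If $(T^*,A)$ is any subsequential limit of $(T_n^*,A_n)$, then $A$ is independent of $T^*\sim N(0,\sigma_a^2)$ and has no atom in $\mathbb R$. Consequently,
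\[
\limsup_{n\to\infty}\Pr(|T_n|\le x)<\Pr(|T^*|\le x)\qquad\text{for every }x>0 .
\]
\end{theorem}

The two theorems together give the criterion, since $w_{ef}(\tau)=w_{ef}(\tau-)$.

\begin{corollary}\label{cor}
Under Conditions \ref{c1}--\ref{c8}, $T_n$ converges in distribution to $N(0,\sigma_a^2)$ if and only if $a^\T\cI^{-1}w_{ef}\equiv0$ for all $e,f$. In particular, $n^{1/2}(\wh\theta-\theta_0)$ converges in distribution to $N(0,\cI^{-1})$ if and only if the efficient score is orthogonal to every $C_{ef}(t)$.
\end{corollary}

The proofs are in the Appendix.

\section{Application}\label{app}

We apply the criterion to time-independent covariates and a random intercept, so that $Z=1$ and $b\sim N(0,\gamma)$. Suppose that $X$, $S_0$ and the examination scheme are mutually independent, and that the following hold.
\begin{itemize}
\item[(a)] For each non-absorbing $j$, the components of $e^{\beta_{0e}^\T X}(1,X^\T)$, $e\in\cD_j$, are linearly independent random variables.
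\item[(b)] If $\gamma$ is estimated, then for some $j$ the variable $\{\sum_{e\in\cD_j}\lambda_{0e}(0)e^{\beta_{0e}^\T X}\}^2$ is not a linear combination of the $e^{\beta_{0e}^\T X}$, $e\in\cD_j$.
\end{itemize}

\begin{theorem}\label{t4}
In this setting, Conditions \ref{c1}--\ref{c4} imply Conditions \ref{c5}, \ref{c6} and \ref{c8}. Suppose also that every $\beta_{0e}$ is nonzero and that the $G_e$ do not all commute. Let the true cumulative intensities be $\epsilon\Lambda_0$. Then, for all $\epsilon>0$ outside a set having finitely many points in each bounded interval, some $w_{ef}$ is not identically zero. For these $\epsilon$, the conclusion of Theorem~\ref{t3} holds for at least one component of $\wh\theta$.
\end{theorem}

For the progressive model $1\to2\to3$, assumptions (a) and (b) hold whenever $X$ has a nonsingular covariance matrix and the $\beta_{0e}$ are nonzero. This covers the covariates and regression coefficients in the three-state simulations of Gu et al.\ (2022), and their Remark 1 places such models within the scope of their Theorem 2. The baseline intensities may be constant and the examination density uniform, so further smoothness assumptions cannot rescue that theorem.

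The criterion also identifies cases in which efficiency does hold. One is when all the $G_e$ commute, as in the two-state model. Another is the null hypothesis $\beta_0=0$, under Conditions \ref{c1}--\ref{c7} and the independence assumed above. In that case $X$ is independent of the states and times, and the efficient score for $\beta_e$ is $(X-EX)\int B_e\,d\Lambda_{0e}$. It is orthogonal to the efficient score for $\gamma$ and to all the commutator terms, so $\wh\beta$ is efficient by Theorem~\ref{t2}.

\section{Discussion}

The loss of efficiency comes from the roughness of the NPMLE. Its errors oscillate on the scale $n^{-1/3}$. By adjusting the jumps on that scale, one can change the area by order $n^{-1/2}$ at a bounded cost in log-likelihood. The estimator therefore fits part of the noise in the directions $C_{ef}$. Wald intervals that use a consistent estimator of $\cI^{-1}$ then have asymptotic coverage below the nominal level.

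Several questions remain open. We have not determined the law of $A$, so our results do not say how large the loss is in practice. We have also not shown that $A$ is finite: when the criterion fails, the best upper bound proved here for $\wh\theta-\theta_0$ is $O_p(n^{-1/3})$. Finally, we do not know whether Condition \ref{c8} can be dropped, or whether the exceptional set in Theorem~\ref{t4} can be nonempty.

\section*{Appendix. Proofs of Theorems}

The proofs use nine lemmas, which are established in the Supplementary Materials without reference to the theorems. Rescale time so that $\tau\le1$, and put $\delta_n=n^{-1/3}$. The norm and inner product of $L_2(\PP)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_\nu$ is the norm of $L_2(\nu)$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. Define
\begin{gather*}
P_\psi f=\PP(fp_\psi/p_0),\qquad L_n(\psi)=n\PP_n\log(p_\psi/p_0),\\
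m(\psi)=1-P_\psi1,\qquad h^2(\psi)=\PP\{(p_\psi/p_0)^{1/2}-1\}^2+m(\psi).
\end{gather*}
The rows of $R$ may sum to less than one, and $m$ is the mass so lost. Thus $h$ is the Hellinger distance when this mass is given to an extra outcome. Let $d(j,k)$ be the length of a shortest path from $j$ to $k$, and let $d=d(S_0,S_1)$. Put $\omega=\tau_1$ if $S_1\ne S_0$ and $\omega=1$ otherwise, so that $\PP(\omega<x)\lesssim x^2$.

\begin{proof}[Proof of Theorem~\ref{t1}]
The first assertion follows from Lemmas~\ref{Linv} and \ref{Lrate}. For the second, use the processes $W$ and $U$ of Lemma~\ref{Lloc} with $t_0=t_1/2$. Bernstein's inequality on a grid of mesh $1/n$ shows that, with probability tending to one,
\[
|W(t)-W(t')|\lesssim(|t-t'|\log n/n)^{1/2}+\log n/n\qquad\text{for all }t,t' .
\]
Hence \eqref{noise} holds at every $t_*$, with $\Lambda^*=\Lambda_0$ and $\ell$ a large multiple of $(\log n/n)^{1/3}$. Lemma~\ref{Lloc} gives the uniform rate, and also
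\begin{equation}\label{Usmall}
\sup_{t_1\le t\le\tau}|U(t)|=O_p\{(\log n/n)^{2/3}\}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By \eqref{Usmall} and Lemma~\ref{Lemp}(i) and (ii), for each $t_1>0$,
\[
\sup_{t\ge t_1}|(\PP_n-P_{\wh\psi})B(t)|=O_p\{n^{-8/15}(\log n)^{1/2}\}=o_p(n^{-1/2}).
\]
By Lemma~\ref{LH}, $H=H_1+H_2$, where $H_1$ is Lipschitz with $H_1(0)=0$, and $H_2$ has bounded variation and vanishes near zero. Integrate the display against $dH_2$, and apply Lemma~\ref{Lemp}(iii) to $s_\theta-s(0,H_1)$. This gives $\PP_n\wt s=P_{\wh\psi}\wt s+o_p(n^{-1/2})$. The function $\wt s$ is bounded and orthogonal to $s(0,\wh\Delta)$, so Lemma~\ref{Lexp} yields
\[
P_{\wh\psi}\wt s=\cI(\wh\theta-\theta_0)+\sum_{e\prec f}\int w_{ef}\wh\Delta_e\,d\wh\Delta_f+O_p(\delta_n^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We compare the estimator with its value on a slightly perturbed sample. This way of bounding fluctuations from below follows Chatterjee (2019).

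The scores and the $C_{ef}(t)$ have mean zero given the design, so we may assume the same of $\varphi$. Put $\phi=a^\T\varphi$ and $\wt\phi=a^\T\cI^{-1}\wt s$. Then $\phi-\wt\phi$ is orthogonal to all scores. In this proof $s=s(u,v)$ denotes a score with $v$ Lipschitz and $v(0)=0$. Such scores are bounded and are dense among all scores. By Lemmas~\ref{Lexp} and \ref{Lemp}(iii),
\begin{equation}\label{two}
n^{1/2}P_{\wh\psi}\phi=T_n+o_p(1),\qquad n^{1/2}P_{\wh\psi}s=n^{1/2}\PP_ns+o_p(1).
\end{equation}
Let $g$ be bounded with mean zero given the design. Use primes for the sample from $(1+n^{-1/2}g)\,d\PP$ constructed in Lemma~\ref{Lcouple}. By contiguity, our $o_p$ and $O_p$ statements hold for it as well. The two samples have the same examination times, so their likelihoods are maximized over the same set. Let $\wt\psi$ and $\wt\psi'$ be points of this set that depend on the first and second sample, respectively, and have $h=O_p(\delta_n)$. The inequalities $L_n'(\wh\psi')\ge L_n'(\wt\psi)$ and $L_n(\wh\psi)\ge L_n(\wt\psi')$, together with Lemma~\ref{Lcouple}, give
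\begin{equation}\label{resp}
n^{1/2}(P_{\wt\psi'}-P_{\wt\psi})g\ge\{L_n(\wt\psi)-L_n(\wh\psi)\}+\{L_n'(\wt\psi')-L_n'(\wh\psi')\}-o_p(1).
\end{equation}

\emph{Independence.} Take $g=s+x\phi$. Let $\wt\psi$ and $\wt\psi'$ be the shifts of Lemma~\ref{Lemp}(iii) for $s$ and $-s$, respectively. Then \eqref{resp} becomes
\[
n^{1/2}(P_{\wh\psi'}-P_{\wh\psi})g\ge2\langle g,s\rangle-\|s\|^2-o_p(1).
\]
By \eqref{two} and Lemma~\ref{Lcouple}, the left side is $\langle g,s\rangle+x(T_n'-T_n)+o_p(1)$. Therefore
\[
x(T_n'-T_n)\ge x\langle\wt\phi,s\rangle-o_p(1).
\]
Pass to a further subsequence along which $T_n$ and $\GG_n$ converge jointly, in finite-dimensional distributions, to $T=T^*+A$ and a Gaussian process $\GG$. Let $F$ be continuous and nondecreasing on $[-\infty,\infty]$. By Le Cam's third lemma,
\[
E\{F(T)e^{\GG g-\|g\|^2/2}\}-EF(T+\langle\wt\phi,s\rangle)
\]
is nonnegative for $x>0$ and nonpositive for $x<0$. By continuity it vanishes at $x=0$. Letting $s\to y\wt\phi$ for a real $y$, we obtain
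\[
E\{F(T)e^{yT^*-y^2\sigma_a^2/2}\}=EF(T+y\sigma_a^2).
\]
This identity extends to all bounded measurable $F$. We finish as in the characteristic function proof of the convolution theorem (Bickel et al., 1993). Take $F(T)=e^{izT}1(|T|<\infty)$ and continue analytically to $y=i(z'-z)$. The result is
\[
E(e^{izA+iz'T^*};|A|<\infty)=E(e^{izT};|T|<\infty)\,e^{z^2\sigma_a^2/2}\,e^{-z'^2\sigma_a^2/2}.
\]
This factorization and the choices $F(T)=1(T=\pm\infty)$ show that $A$ and $T^*$ are independent.

\emph{Absence of atoms.} Fix $\alpha>0$. By Condition \ref{c8},
\[
\langle\phi-\wt\phi,C_{ef}(t)\rangle=-a^\T\cI^{-1}w_{ef}(t),
\]
so Lemma~\ref{Lflex} applies to $g^\circ=\phi-\wt\phi$. Let $\kappa$ and $\psi_y$ be as there, and choose $s$ with $\|\wt\phi-s\|^2\le\kappa^3/16$. For $0<x\le1$, use \eqref{resp} with $g=x(\phi-s)$, $\wt\psi'=\wh\psi'$, and $\wt\psi=\psi_y$ at $y=x\kappa^2/2$. With probability at least $1-\alpha-o(1)$,
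\[
n^{1/2}(P_{\wh\psi'}-P_{\wh\psi})(\phi-s)\ge\kappa y-\frac{y^2}{\kappa x}-o_p(1)=\frac{x\kappa^3}4-o_p(1).
\]
By \eqref{two}, the left side equals $A_n'-A_n+x\|\wt\phi-s\|^2+o_p(1)$. Hence $A_n'\ge A_n+x\kappa^3/8$ with probability at least $1-\alpha-o(1)$. The total variation distance between the laws of the two samples is at most $(e^{\|g\|^2}-1)^{1/2}=O(x)$. For every real $c$, it follows that
\[
\Pr(A\ge c+x\kappa^3/16)\ge\Pr(A\ge c)-\alpha-O(x).
\]
Letting $x\to0$ and then $\alpha\to0$ gives $\Pr(A=c)=0$. The last assertion of the theorem follows by taking a subsequence that attains the limit superior, because $\Pr(|T^*+c|\le x)<\Pr(|T^*|\le x)$ for all $c\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
\emph{The conditions.} When $\gamma$ is not estimated, the steps concerning $\gamma$ are omitted. Let $\cL_\gamma(y)=E\exp(-ye^b)$ and $y_j(t)=\sum_{e\in\cD_j}\Lambda_e(t)e^{\beta_e^\T X}$. The probability of staying in $j$ until time $t$ is $\cL_\gamma\{y_j(t)\}$, and
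\[
\cL_\gamma(y)=1-e^{\gamma/2}y+e^{2\gamma}y^2/2+O(y^3).
\]

Suppose that $p_\psi=p_0$. Then $E_bP(0,t)$ is the same under $\psi$ and $\psi_0$. Its diagonal gives $\Lambda(t)=O(t)$ as $t\to0$. Its entry at the edge $e$ is $e^{\gamma/2}\Lambda_e(t)e^{\beta_e^\T X}+O(t^2)$, so $\beta=\beta_0$ by (a). The diagonal now gives
\[
e^{\gamma/2}y_j=e^{\gamma_0/2}y_{0j}+\tfrac12(e^\gamma-e^{\gamma_0})e^{\gamma_0}y_{0j}^2+O(t^3).
\]
Thus $\gamma=\gamma_0$ by (b), and then $\Lambda=\Lambda_0$ by (a). This proves Condition \ref{c5}.

At $\psi_0$, the derivative of the staying probability in the direction $(u,v)$ is $\cL'(y_j)\{q_j(t)^\T u+\sum_{e\in\cD_j}v_e(t)e^{\beta_{0e}^\T X}\}$, where
\[
q_j(t)^\T u=\sum_{e\in\cD_j}\Lambda_{0e}(t)\,u_e^\T X\,e^{\beta_{0e}^\T X}
+\frac{u_\gamma}2\Bigl\{y_j+y_j^2\frac{\cL''(y_j)}{\cL'(y_j)}\Bigr\}.
\]
Let $q_j^\perp(t)$ be the residual of $q_j(t)$ after projection on the variables $e^{\beta_{0e}^\T X}$, $e\in\cD_j$, with $q_j^\perp=0$ for absorbing $j$. Suppose that $q_j^\perp(t)^\T u=0$ for all $j$ and $t$. The terms of order $t$ give $u_e=0$ by (a), and those of order $t^2$ give $u_\gamma=0$ by (b). Hence $\mathcal V=E\sum_lq^\perp_{S_0}(\tau_l)q^\perp_{S_0}(\tau_l)^\T$ is nonsingular. The bounded function
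\[
\varphi=\mathcal V^{-1}\sum_{l=1}^N\frac{q^\perp_{S_0}(\tau_l)}{\cL'\{y_{S_0}(\tau_l)\}}\,1(S_l=S_0)
\]
satisfies $E\{\varphi\,s(u,v)\}=u$ for all $v\in L_2(\nu)$. It is orthogonal to $C_{ef}(t)$, because commutators of triangular matrices have zero diagonal and so do not change staying probabilities. This proves Condition \ref{c8}. If $s(u,v)=0$, then $u=0$, and (a) applied to the staying probabilities gives $v=0$. This proves Condition \ref{c6}.

\emph{Analyticity.} Fix $t\in(0,\tau)$. For complex $\epsilon$ near a positive number, the transition matrices are triangular with diagonal entries of modulus at most one. Hence $p_0/\omega^d$ is analytic and uniformly bounded, and the bounds \eqref{kern} persist. By Cauchy's estimate, $|p_0|/\omega^d$ stays bounded below in a smaller neighborhood. The inner products among $s_\theta$, $s(0,v)$ and $C_{ef}(t)$ therefore extend to analytic families of bounded forms on $\cH$. The form $\langle s(0,v),s(0,v')\rangle$ is invertible for $\epsilon>0$ by Lemma~\ref{Linv}. So $w_{ef}(t)$ is real analytic in $\epsilon>0$, and it suffices to show that it has a nonzero limit as $\epsilon\to0$ for some $e,f$.

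\emph{Small $\epsilon$.} If some state has two exits, take $e=(j,k)$ and $f=(j,k')$. Otherwise take $e=(j,k)$ and $f=(k,k')$. In both cases, up to an overall sign, $[G_e,G_f]$ has entry $1$ at $(j,k')$, entry $-1$ at $(j,k)$, and zeros elsewhere.

Let $d_+=\sum_ld(S_{l-1},S_l)$. Counting moves as in \eqref{kern}, we find $p_0\asymp\epsilon^{d_+}\omega^d$. The bounds for $p_0B$, $p_0\partial_tB$ and $p_0C_{ef}$ acquire the factors $\epsilon^{(d_+-1)_+}$, $\epsilon^{1+(d_+-2)_+}$ and $\epsilon^{(d_+-2)_+}$, respectively. In particular, $\|C_{ef}(t)\|\lesssim\epsilon^{-1}$. If $d_+=1$, with the move along $e'$ in the $l$th interval, put
\[
s_1(v)=\frac{v_{e'}(\tau_l)-v_{e'}(\tau_{l-1})}{\epsilon\{\Lambda_{0e'}(\tau_l)-\Lambda_{0e'}(\tau_{l-1})\}},
\]
and put $s_1(v)=0$ otherwise. On such an outcome, $p_0$ equals the denominator times $E_br_{e'}\{1+O(\epsilon)\}$. By the estimates in the proof of Lemma~\ref{Linv}, the norm of $s(0,v)-s_1(v)$ is $O(\epsilon^{1/2}\|v\|_{\cH})$ on $\{d_+=1\}$ and $O(\|v\|_{\cH})$ elsewhere. Summing the increments of $v$ and using Condition \ref{c4} gives $\|s_1(v)\|\asymp\epsilon^{-1/2}\|v\|_{\cH}$.

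Let $\bar x=E(Xe^{\beta_{0f}^\T X})/Ee^{\beta_{0f}^\T X}$ and $q=(X-\bar x)\,\epsilon\int B_f\,d\Lambda_{0f}$. This differs from the score for $\beta_f$ by a nuisance score. The leading term of $\langle q,s(0,v)\rangle$ is a multiple of $E\{(X-\bar x)e^{\beta_{0f}^\T X}\}=0$, and the other terms are $O(\epsilon\|v\|_{\cH})$. The projection of $q$ on the nuisance tangent space thus has norm $O(\epsilon^{3/2})$. So the $\beta_f$ block of $w_{ef}(t)$ is $\langle q,C_{ef}(t)\rangle+O(\epsilon^{1/2})$.

The function $q$ is uniformly bounded. It tends to $X-\bar x$ when the only observed change is from $j$ to $k'$, and to zero when it is from $j$ to $k$. By dominated convergence, the block tends to
\[
\pm\Pr(S_0=j,\tau_N\ge t)\,E(e^{2b})\,E\{(X-\bar x)e^{(\beta_{0e}+\beta_{0f})^\T X}\}.
\]
The inner product of the last expectation with $\beta_{0e}$ is a positive multiple of the covariance of $\beta_{0e}^\T X$ and $e^{\beta_{0e}^\T X}$ under the law tilted by $e^{\beta_{0f}^\T X}$. This covariance is positive, because $\beta_{0e}^\T X$ is not constant.
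\end{proof}

\section*{Supplementary Materials. Some Useful Lemmas}

Conditions \ref{c1}--\ref{c6} are assumed throughout. Fix $t_0\in(0,\tau/2)$ and a large constant $c_0$. Apart from the first step of Lemma~\ref{Lrate}, we consider only $\psi$ with $\theta\in\Theta$ and $|\Lambda(\tau)|\le c_0$. Constants may depend on $t_0$ and $c_0$. Write $\Delta=\Lambda-\Lambda_0$ and $d\sigma=dt+\sum_ed\Lambda_e$.

With $Q=\sum_er_e\lambda_{0e}G_e$, we have $\partial_tB_e=\mathcal K_t(r_e[Q,G_e]+\partial_tr_e\,G_e)$. Each inserted factor $G_e$ supplies at most one of the $d$ moves needed in the first interval, and each remaining move costs a factor $\tau_1$. Hence $p_0\asymp\omega^d$ and
\begin{equation}\label{kern}
p_0|B(t)|\lesssim\tau_1^{(d-1)_+},\qquad p_0\{|\partial_tB(t)|+|C_{ef}(t)|\}\lesssim\tau_1^{(d-2)_+}\qquad(t\le\tau_1).
\end{equation}
For $t>\tau_1$ the three kernels are bounded, and so is $s_\theta$.

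We use two results from van der Vaart and Wellner (1996). By their Theorem 2.7.5, uniformly bounded monotone functions have $\varepsilon$-bracketing entropy $O(1/\varepsilon)$ in $L_2$ of any probability measure. By their Lemma 3.4.2, a uniformly bounded class with bracketing entropy $O(1/\varepsilon)$ satisfies
\begin{equation}\label{max}
E\sup_{\|f\|\le\delta}|(\PP_n-\PP)f|\lesssim n^{-1/2}\delta^{1/2}\qquad(\delta_n\le\delta\lesssim1).
\end{equation}
By their Lemma 3.4.3, boundedness is unnecessary if sizes and brackets are measured by the Bernstein norm $\{2\PP(e^{|f|}-1-|f|)\}^{1/2}$.

A direction $(u,v)$ at $\psi$ is called \emph{proportional} if $|u|\le c_0$, $v(0)=0$ and $|dv_e|\le c_0\,d\Lambda_e$. It is called a \emph{point direction} if $u=0$ and $v$ is a unit jump of one coordinate at some $t\ge t_0$. Point directions are used only when $\|\Delta\|_\infty$ is small. We write $p=p_\psi$, and $\dot p,\ddot p$ for its first two derivatives in a given direction.

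\begin{lemma}\label{Lprod}
The following hold for both kinds of direction.
\begin{itemize}
\item[(i)] $|\dot p|+|\ddot p|\lesssim p$. If $d\Lambda'\asymp d\Lambda$, then $p_{\psi'}\asymp p_\psi$ and $m(\psi')\asymp m(\psi)$.
\item[(ii)] The lost mass given any design is $O\{m(\psi)\}$. In a proportional direction, $|P_\psi(\dot p/p)|+|P_\psi(\ddot p/p)|\lesssim m(\psi)$. In a point direction at $t$, $P_\psi(\dot p/p)\lesssim m(\psi)$ and $-P_\psi(\dot p/p)\lesssim m(\psi)+|\Lambda\{t\}|$.
\item[(iii)] Suppose that $|\Lambda(\tau_1)|+|\Lambda'(\tau_1)|\lesssim\omega$. When $(\psi,u,v)$ is replaced by $(\psi',u',v')$, each of $p,\dot p,\ddot p$ changes by at most a constant times
\[
p_0\,\omega^{-1}(|\theta-\theta'|+|u-u'|+\|\Lambda-\Lambda'\|_\infty+\|v-v'\|_\infty).
\]
If also $u=0$ and $v$ vanishes on $[0,t_0)$, then $|\dot p|+|\ddot p|\lesssim p_0\|v\|_\infty$.
\item[(iv)] We have $|\Lambda(t)|\lesssim t+h(\psi)$. The functions $p/p_0$, $\dot p/p_0$, $\ddot p/p_0$, restricted to $\{\omega\ge x\}$ for a fixed $x>0$, have finite bracketing numbers in $L_2(\PP)$. There is $\kappa_0>0$ such that those with $h(\psi)\le\delta$, restricted to $\{\omega\ge\delta^{1+\kappa_0}\}$, have bracketing entropy $O(1/\varepsilon)$, uniformly in $\delta\le1$.
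\end{itemize}
\end{lemma}

\begin{proof}
Write $b=\Sigma(\gamma)^{1/2}\xi$ with $\xi$ standard normal, so that $\theta$ enters only through the $r_e$. We fix $\xi$ and the covariates. Here and in the next lemma, upper bounds may contain an integrable factor $e^{c|\xi|}$. It suffices to treat step functions: by \eqref{lip} below, $p,\dot p,\ddot p$ extend continuously to uniform limits, and for continuous $\Lambda$ the extension is given by the product integral.

(i) The likelihood given $\xi$ is a sum over paths, each with at most $K-1$ moves. Let $\pi$ be the product of the jumps of $\Lambda$ that a path uses. The probability of the path and its first two derivatives in a proportional direction are $O(\pi)$. For $|\xi|\le1$ the probability is at least a constant times $\pi$. Summing over paths proves the claims on $p$ for proportional directions. A point direction affects one interval, of length at least $\min(t_0,\eta)$. Its transition probability has bounded derivatives and is bounded below for $|\xi|\le1$. The other intervals are treated as before.

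(ii) The mass lost from state $j$ at one jump time is the probability that at least two of independent Poisson variables with means $z_e$, $e\in\cD_j$, are positive. This probability is nondecreasing in $z$, with gradient $O(|z|)$. It and its derivatives in a proportional direction are $O(\sum z_ez_f)$, the sum being over $e\ne f$ in $\cD_j$. For bounded $z$ it is also bounded below by a multiple of this sum. The total loss adds these terms, weighted by occupation probabilities that have bounded derivatives. Considering subjects with $S_0=j$ and $\tau_N=\tau$ gives
\[
m(\psi)\asymp\sum_t\sum_j\sum_{e\ne f\in\cD_j}\Lambda_e\{t\}\Lambda_f\{t\}.
\]
Since $P_\psi(\dot p/p)=-\dot m$ and $P_\psi(\ddot p/p)=-\ddot m$, this proves (ii) and the rest of (i).

(iii) Put $y=(\Lambda,v)$. Let $F(t,y)$ be the block upper triangular Toeplitz matrix of the Taylor coefficients of orders $0,1,2$ of the one-step matrix at time $t$, when the jumps of $(\Lambda,v)$ equal $y$. The product
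\[
\Pi=\prod_iF(t_i,y_i-y_{i-1}),\qquad y_i=y(t_i),
\]
then contains the transition matrix and its first two derivatives. The matrix $F$ is triangular, its diagonal lies in $[0,1]$, and $F(t,y)-I=O(|y|)$. Every partial product is therefore bounded by a polynomial in the total variation of $y$.

An interior $y_i$ occurs in two adjacent factors with opposite signs. The derivative of $\Pi$ with respect to $y_i$ is thus $O(|y_i-y_{i-1}|+|y_{i+1}-y_i|+t_{i+1}-t_i)$. The derivative of the $i$th factor with respect to $t_i$, $\theta$ or $u$ is $O(|y_i-y_{i-1}|)$. Summing these bounds and interpolating linearly gives
\begin{equation}\label{lip}
|\Pi-\Pi'|\lesssim|\theta-\theta'|+|u-u'|+\max_i(|t_i-t_i'|+|y_i-y_i'|).
\end{equation}
Now let $S_1\ne S_0$ and $x/2<\tau_1\le x$. In the first interval, keep only the states $k$ reachable from $S_0$, conjugate $F$ by $\operatorname{diag}(x^{d(S_0,k)})$, and use $y/x$ in place of $y$. No nonzero entry is multiplied by more than $1/x$, so the new $F$ has the same properties. The required entry of $\Pi$ has been divided by $x^d\asymp p_0$. If $y$ has variation at most $Lx$ on this interval, with $L\ge1$, then \eqref{lip} holds for the rescaled product with a constant polynomial in $L$. This proves (iii). For its last claim, compare $v$ with $v'=0$, and note that the first interval contributes only if $\tau_1\ge t_0$.

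(iv) For small $t$, consider the event that $S_0=j$, $\tau_1\in[t,2t]$, and the subject does not stay in $j$ until $\tau_1$. Its probability is $O(t^2)$ under $\psi_0$. Under $\psi$, counting lost mass, it is at least a constant times $t\Lambda_e(t)$ for $e\in\cD_j$. Hence $|\Lambda(t)|\lesssim t+h^2/t$, and monotonicity gives $|\Lambda(t)|\lesssim t+h$.

For the entropy, split $v$ into its increasing and decreasing parts, so that all coordinates of $(t,y(t))$ can be taken nondecreasing. Round them down to multiples of $\varepsilon$. By \eqref{lip}, each product changes by $O(\varepsilon)$. Repeated points contribute identity factors, so only the range of the rounded curve matters. This range is a subset of a monotone lattice path with $O(1/\varepsilon)$ steps, so there are $\exp\{O(1/\varepsilon)\}$ possibilities.

Consider two parameters with the same range and with $(\theta,u)$ within $\varepsilon$. Their products over $(\tau_{l-1},\tau_l]$ are, up to $O(\varepsilon)$, products along two segments of one path. They thus differ by
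\[
O\Bigl(\varepsilon+\sum_l|\varsigma(\tau_l)-\varsigma'(\tau_l)|\Bigr),
\]
where $\varsigma(t)$ is the sum of the coordinates of $(t,y(t))$. Since $\varsigma$ is monotone, the bracketing entropy is $O(1/\varepsilon)$ under any law of the observation. This settles the set $\{S_1=S_0\}$.

On $\{S_1\ne S_0,\ x/2<\tau_1\le x\}$, apply the same argument to the rescaled first interval. Under the conditional law on this set, the entropy is $O(L^c/\varepsilon)$ for a constant $c$, with $L\asymp1+\delta/x$. This proves the claim for fixed $x$. If $x\ge\delta^{1+\kappa_0}$, then $L\lesssim x^{-\kappa_0}$, and we choose $\kappa_0$ so that $L^c\lesssim x^{-1/4}$. The set has probability $O(x^2)$. Use brackets of size $\varepsilon x^{-1/2}$ on it and sum over dyadic $x$. The total squared size is $O(\varepsilon^2\sum x)$ and the total entropy is $O(\varepsilon^{-1}\sum x^{1/4})$.
\end{proof}

\begin{lemma}\label{Lexp}
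Let $\Lambda$ be a step function and $\delta=|\theta-\theta_0|+\|\Delta\|_\nu$. There is a Lipschitz function $\rho\ge|\Delta|$ with
\begin{equation}\label{env}
\|\Delta\|_\infty^3+\int\rho^2\,d\sigma\lesssim\|\Delta\|_\nu^2 .
\end{equation}
This remains true if $\Lambda_0$ is replaced by any function that vanishes at zero and has a bounded Lipschitz constant. Moreover,
\[
\Bigl|p_\psi-p_0-p_0\Bigl\{s(\theta-\theta_0,\Delta)+\sum_{e\prec f}\int C_{ef}\Delta_e\,d\Delta_f\Bigr\}\Bigr|
\lesssim\delta^2+\sum_l|\Delta(\tau_l)|^2+m(\psi).
\]
\end{lemma}

\begin{proof}
Let $c$ be a Lipschitz constant of $\Lambda_0$, and put
\[
\rho(t)=\sum_e\sup_{t'}\{|\Delta_e(t')|-c|t-t'|\}.
\]
Extend $\Delta$ by the value $\Delta(\tau)$ to a sufficiently long fixed interval beyond $\tau$. If $|\Delta_e(t')|=y$, monotonicity gives $|\Delta_e|\ge y/2$ on an adjacent interval of length $y/(2c)$. This bounds $\|\Delta\|_\infty^3$. It also bounds $\rho$ by a multiple of the Hardy--Littlewood maximal function of $|\Delta|$, so $\int\rho^2dt\lesssim\|\Delta\|_\nu^2$. Finally,
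\[
\int\rho^2d\Delta_e=\rho(\tau)^2\Delta_e(\tau)-2\int\rho\,(\partial_t\rho)\,\Delta_e\,dt=O(\|\Delta\|_\nu^2),
\]
which proves \eqref{env}.

Replace $R(z)$ by $\bar R(z)=\prod_e\exp(z_eG_e)$, with the factors in the order $\prec$. This matrix is stochastic and dominates $R(z)$ entrywise. By Lemma~\ref{Lprod}(ii), $p_\psi$ changes by $O\{m(\psi)\}$. Make the curve $(t,\Lambda(t))$ continuous by traversing the jumps at each time one at a time, in the order $\prec$. Along this curve the new transition matrix $\bar P=\bar P(t_1,\cdot)$ solves
\[
d\bar P=\bar P\{dD+(Q-D_1)\,dt\},\qquad D=\sum_er_e\Delta_eG_e,\quad D_1=\sum_e(\partial_tr_e)\Delta_eG_e ,
\]
where the $r_e$, including those in $Q$, are evaluated at $\theta$. Put $Y=\bar P(I-D+D^2/2)$, so that $\bar P=Y(I+D)+O(\rho^2)$. Let $Q_0$ and $P_0$ be the true intensity and transition matrices. Differentiation gives
\[
dY=Y(Q_0\,dt+d\mathcal E)+O(\rho^2\,d\sigma),\qquad
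d\mathcal E=(Q-Q_0+[D,Q]-D_1)\,dt+\tfrac12[D,dD].
\]
By \eqref{env}, $\mathcal E$ has total variation $O(\delta)$. As $Y$ is bounded, two applications of Duhamel's formula give
\begin{align*}
\bar P(t_1,t_2)={}&P_0(t_1,t_2)-D(t_1)P_0(t_1,t_2)+P_0(t_1,t_2)D(t_2)\\
&+\int_{t_1}^{t_2}P_0(t_1,t)\,d\mathcal E\,P_0(t,t_2)+O\{\delta^2+|\Delta(t_1)|^2+|\Delta(t_2)|^2\}.
\end{align*}
Within this error we may linearize $Q-Q_0$ in $\theta$, and set $\theta=\theta_0$ elsewhere. Integration by parts turns the terms linear in $\Delta$ into $\sum_e\int P_0r_eG_eP_0\,d\Delta_e$. In addition,
\[
\tfrac12[D,dD]=\sum_{e\prec f}r_er_f[G_e,G_f]\{\Delta_e\,d\Delta_f-\tfrac12d(\Delta_e\Delta_f)\}+O(\rho^2\,dt).
\]
The exact differential is absorbed in the error by another integration by parts. Since $e$ is traversed before $f$, the integral of $\Delta_e\,d\Delta_f$ along the curve is the ordinary Stieltjes integral. Multiplying over the intervals and integrating over $\xi$ completes the proof.
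\end{proof}

Define the local information matrix on $(0,\tau)$ by $M(t)\,dt=\sum_lE(J_lJ_l^\T;\tau_l\in dt)$.

\begin{lemma}\label{Linv}
The eigenvalues of $M(t)$ are $\asymp1/t$, and $\|s(u,v)\|\asymp|u|+\|v\|_{\cH}$. In particular, $\cI$ is nonsingular. For step functions $\Lambda$,
\[
|\theta-\theta_0|+\|\Delta\|_\nu\lesssim h(\psi).
\]
\end{lemma}

\begin{proof}
Put $\|f\|_*^2=\PP(f^2/p_0)$. Given $e=(j,k)$, sum $p_0J_l^\T v$ over the outcomes with $S_0=\dots=S_{l-1}=j$ and $S_l=k$. The part coming from $B(\tau_l+)$ cancels, because the rows of each $G_f$ sum to zero. What remains is a linear form in $v$. Its coefficient of $v_e$ is bounded below, and its other terms involve only edges leaving states after $j$. These forms make a triangular system, also after averaging over the design given $\tau_l=t$ and $S_0=j$. By the Cauchy--Schwarz inequality, $\sum_lE(p_0J_lJ_l^\T;\tau_l\in dt)\gtrsim I\,\nu(dt)$. For $l=1$ and small $t$, the other coefficients are $O(t)$ and the outcomes have probability $O(t)$. This gives $M(t)\gtrsim I/t$, and \eqref{kern} gives the upper bound.

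In \eqref{score} multiplied by $p_0$, the first and last terms define compact operators for the norms $\|\cdot\|_\nu$ and $\|\cdot\|_*$. The cross terms between different $l$ have bounded kernels by Condition \ref{c4}. Thus $\|p_0s(u,v)\|_*^2$ is a coercive quadratic form in $(u,v)$ plus a compact one. Condition \ref{c6} then implies
\begin{equation}\label{below}
|u|+\|v\|_\nu\lesssim\|p_0s(u,v)\|_*\le\|s(u,v)\| .
\end{equation}
By \eqref{kern} and Hardy's inequality,
\[
\Bigl\|\int(\partial_tB)^\T v\,dt\Bigr\|^2\lesssim\|v\|_\nu^2+\int_0^\tau x^{-2}\Bigl(\int_0^x|v|\,dt\Bigr)^2dx\lesssim\|v\|_\nu^2 .
\]
Hence $s(u,v)-J_1^\T v(\tau_1)1\{\tau_1<\min(\eta,\tau)\}$ has norm $O(|u|+\|v\|_\nu)$. With \eqref{below} and the bounds on $M$, this proves the norm equivalence.

Next let $h(\psi_k)\to0$. By Helly's theorem, a subsequence of $\psi_k$ converges pointwise to some $\psi^*$. The staying probabilities $E_b\exp(-\sum_{e\in\cD_j}\int_0^tr_e\,d\Lambda_e)$ converge too, as integration by parts shows. Their limits are monotone and agree with the true ones at zero and $\nu$-almost everywhere, so they are continuous. Hence $\Lambda^*$ is continuous and the convergence is uniform. By \eqref{lip} and Condition \ref{c5}, $\psi^*=\psi_0$.

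Suppose now that the last assertion fails. Then there are $\psi_k$ with $h(\psi_k)/\delta^{(k)}\to0$, where $\delta^{(k)}=|\theta_k-\theta_0|+\|\Delta_k\|_\nu$. We have just seen that $\delta^{(k)}+\|\Delta_k\|_\infty\to0$. Put $(u_k,v_k)=(\theta_k-\theta_0,\Delta_k)/\delta^{(k)}$. Since $\|p_\psi-p_0\|_*\le2h(\psi)$, Lemma~\ref{Lexp} gives
\[
\Bigl\|p_0s(u_k,v_k)+p_0\sum_{e\prec f}\int C_{ef}\,d\alpha_{kef}\Bigr\|_*\to0,\qquad
\alpha_{kef}(t)=\int_0^tv_{ke}\,d\Delta_{kf}.
\]
By \eqref{env}, the $\alpha_{kef}$ have uniformly bounded variation. Along a subsequence they converge pointwise, and the second term converges in $\|\cdot\|_*$. By \eqref{below}, $(u_k,v_k)$ then converges in norm to some $(u,v)\ne0$.

Let $v^\circ$ be Lipschitz with $v^\circ(0)=0$. Applying \eqref{env} with the reference function $\Lambda_0+\delta^{(k)}v^\circ$ gives $\int|v_k-v^\circ|\,d\sigma_k\lesssim\|v_k-v^\circ\|_\nu$ for large $k$. Also, $\int_0^tv_e^\circ\,d\Delta_{kf}\to0$. Taking $v^\circ$ close to $v$ shows that $\alpha_{kef}\to0$. Thus $s(u,v)=0$, which contradicts Condition \ref{c6}.
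\end{proof}

\begin{lemma}\label{Lrate}
If $c_0$ is large, then $|\wh\Lambda(\tau)|\le c_0/2$ with probability tending to one. Moreover, $h(\wh\psi)=O_p(\delta_n)$.
\end{lemma}

\begin{proof}
Let $\Lambda_{0n}$ be the step function that agrees with $\Lambda_0$ at the examination times. Then $\|\Lambda_{0n}-\Lambda_0\|_\infty=O_p(\log n/n)$. Since $\max_i\omega_i^{-1}=O_p(n^{1/2})$ and $E\omega^{-1}<\infty$, Lemma~\ref{Lprod}(iii) gives
\[
L_n(\wh\psi)\ge L_n(\theta_0,\Lambda_{0n})\ge-O_p(\log n).
\]
A positive fraction of the subjects have $S_0=S_N=j$ and $\tau_N=\tau$. Their likelihoods tend to zero uniformly as $\Lambda_e(\tau)\to\infty$ for $e\in\cD_j$. As $p_\psi\le1$ and $E|\log p_0|<\infty$, the first claim follows.

Let $f_\psi=\log\{(p_\psi+p_0)/(2p_0)\}$. By concavity, $\PP_nf_{\wh\psi}\ge-O_p(\log n/n)$. We have $\PP f_\psi\le-c\,h^2(\psi)$ for some $c>0$, and the Bernstein norm of $f_\psi$ is $O\{h(\psi)\}$ (van der Vaart and Wellner, 1996, Section 3.4.1). Nonnegative $L_2$ brackets for $p_\psi/p_0$ give Bernstein brackets for $f_\psi$ of no larger size. Also, $|f_\psi|\lesssim1+\log(1/\omega)$. By Lemma~\ref{Lprod}(iv), the $f_\psi$ form a Glivenko--Cantelli class, so $h(\wh\psi)\to0$ in probability.

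For $\delta\ge\delta_n$, use \eqref{max} on $\{\omega\ge\delta^{1+\kappa_0}\}$ and the envelope on its complement. This gives
\[
E\sup_{h(\psi)\le\delta}|(\PP_n-\PP)f_\psi|\lesssim n^{-1/2}\delta^{1/2}+\delta^{2+\kappa_0}.
\]
Markov's inequality on dyadic ranges of $h$ now yields
\[
\Pr\{L\delta_n<h(\wh\psi)\le\delta^\circ\}\lesssim L^{-3/2}+(\delta^\circ)^{\kappa_0}+o(1).
\]
Take $L$ large and $\delta^\circ$ small.
\end{proof}

Let $\Psi_n$ consist of $\psi_0$ and the step parameters with $h(\psi)\le c_0\delta_n$. For large $c_0$ it contains $\wh\psi$ with probability as close to one as desired. By Lemmas~\ref{Lexp} and \ref{Linv}, $|\theta-\theta_0|+\|\Delta\|_\infty\le n^{-1/5}$ on $\Psi_n$ for large $n$.

\begin{lemma}\label{Lemp}
\begin{itemize}
\item[(i)] Consider the functions $\dot p/p$ and $\ddot p/p$ at points of $\Psi_n$, and the components of $\sum_lJ_l1(t\le\tau_l<t')$ for $t_0\le t<t'\le\tau$. Uniformly over $\psi\in\Psi_n$ and signed sums $f$ of at most three such functions,
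\[
|(\PP_n-P_\psi)f|=O_p\{\delta_n(\delta_n+\|f\|)\},\qquad \PP_nf^2=O_p\{(\delta_n+\|f\|)^2\}.
\]
\item[(ii)] Let $(u,v')$ be a direction at $\psi\in\Psi_n$ and $(u,v)$ a direction at $\psi_0$, with $\|v'-v\|_\infty\lesssim n^{-1/5}$. Then $|\dot p/p-s(u,v)|\lesssim\min(1,n^{-1/5}/\omega)$. The squared norm of this bound is $O(n^{-2/5}\log n)$.
\item[(iii)] Let $s=s(u,v)$ with $v$ Lipschitz and $v(0)=0$. Then $(\PP_n-P_{\wh\psi})s=o_p(n^{-1/2})$. There is a shift $\wt\psi$ of $\wh\psi$, with the same jump times and $h(\wt\psi)=O_p(\delta_n)$, such that for every bounded $g$,
\[
L_n(\wt\psi)-L_n(\wh\psi)=-\|s\|^2/2+o_p(1),\qquad n^{1/2}(P_{\wt\psi}-P_{\wh\psi})g=\langle g,s\rangle+o_p(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\chi$ be a Lipschitz cutoff equal to one on $[2/3,3/2]$ and zero outside $[1/2,2]$. Put $\chi_\psi=\chi(p_\psi/p_0)1(\omega\ge\delta_n)$. For $\psi\in\Psi_n$ we have $\PP(\chi_\psi<1)\lesssim\delta_n^2$. The same bound holds under $P_{\psi'}$ for $\psi'\in\Psi_n$, since $P_{\psi'}(A)\le2\PP(A)+2h^2(\psi')$ for every event $A$. By Lemma~\ref{Lprod}(iv) and \eqref{max}, $\sup_{\Psi_n}\PP_n(1-\chi_\psi)=O_p(\delta_n^2)$.

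The functions $\dot p/p$ and $\ddot p/p$ are uniformly bounded. Multiplying them by $\chi_\psi$ therefore changes the means by $O_p(\delta_n^2)$ and the norms by $O(\delta_n)$. The modified functions have entropy $O(1/\varepsilon)$. Applying \eqref{max} to $f$ and $f^2$ on dyadic ranges of $\|f\|$ gives the claims with $\PP$ in place of $P_\psi$. Finally, $|(\PP-P_\psi)f|\lesssim\delta_n\|f\|+\delta_n^2$ by the Cauchy--Schwarz inequality.

(ii) Use Lemma~\ref{Lprod}(iii) when $\omega$ exceeds a large multiple of $n^{-1/5}$, and Lemma~\ref{Lprod}(i) otherwise.

(iii) Following Huang (1996), put $\wh v_e=v_e\circ\Lambda_{0e}^{-1}\circ\min\{\wh\Lambda_e,\Lambda_{0e}(\tau)\}$. Then $(u,\wh v)$ is proportional at $\wh\psi$, and $\|\wh v-v\|_\infty\lesssim n^{-1/5}$. In this direction $\PP_n(\dot p/p)=0$, and $P_{\wh\psi}(\dot p/p)=O_p(\delta_n^2)$ by Lemma~\ref{Lprod}(ii). The first claim follows from (i) and (ii).

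Take $\wt\psi=\wh\psi+n^{-1/2}(u,\wh v)$. Along the segment from $\wh\psi$ to $\wt\psi$, both $p$ and $m$ change by a factor $1+O(n^{-1/2})$, so $h$ remains $O_p(\delta_n)$. Uniformly on the segment, (i), (ii) and Lemma~\ref{Lprod}(ii) give $\PP_n(\ddot p/p)\to0$, $\PP_n(\dot p/p)^2\to\|s\|^2$ and $P_\psi(g\dot p/p)\to\langle g,s\rangle$ in probability. Taylor's formula completes the proof.
\end{proof}

The next lemma shows that the NPMLE follows any smooth curve that the local noise imitates. Let $\wh B_e(t)$ be $\dot p/p$ at $\wh\psi$ in the point direction at $(e,t)$. For $t\in[t_0,\tau]$, put
\[
U(t)=(\PP_n-P_{\wh\psi})\wh B(t),\qquad W(t)=\PP_n\sum_lJ_l1(t_0\le\tau_l<t).
\]
The summands of $W$ are bounded and have mean zero given the design.

\begin{lemma}\label{Lloc}
There is $\Gamma_n=O_p(1)$ such that, for every sufficiently small fixed $\varepsilon>0$, the following holds with probability tending to one, simultaneously for all $t_*$, $\ell$ and $\Lambda^*$. Let $t_*\in[2t_0,\tau]$ and $\Gamma_n\varepsilon^{-4}\delta_n\le\ell\le n^{-1/4}$. Let $\Lambda^*$ be Lipschitz with derivative between $\lambda_0/2$ and $2\lambda_0$, with $\Lambda^*(\tau)=\Lambda_0(\tau)$ and $\|\Lambda^*-\Lambda_0\|_\infty\le n^{-1/4}$. If
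\begin{equation}\label{noise}
\Bigl|W(t)-W(t_*)-\int_{t_*}^tM(\Lambda^*-\Lambda_0)\Bigr|\le\varepsilon^4\max(\ell,|t-t_*|)^2\qquad(t_0\le t\le\tau),
\end{equation}
then $|\wh\Lambda(t)-\Lambda^*(t)|\le\varepsilon\ell$ for $|t-t_*|<\ell$, and $|U(t_*)|\lesssim\ell^2$.
\end{lemma}

\begin{proof}
We first choose $\Gamma_n\ge1$ so that $|\wh\Delta(\tau)|\le\Gamma_n\delta_n$ and, on $[t_0,\tau]$:
\begin{itemize}
\item[(a)] $U_e\ge-\Gamma_n\delta_n^2$ at every jump of $\wh\Lambda_e$;
\item[(b)] every interval of length $\delta_n$ contains a point where $U_e\le\Gamma_n\delta_n^2$;
\item[(c)] for $t<t'$,
\[
\Bigl|U(t')-U(t)+W(t')-W(t)-\int_t^{t'}M\wh\Delta\Bigr|\le\Gamma_n\delta_n(\delta_n+\sigma[t,t']).
\]
\end{itemize}
By maximality, $\PP_n\wh B_e\le0$ at all examination times, with equality at the jumps of $\wh\Lambda_e$. Lemma~\ref{Lprod}(ii) gives (a). With probability tending to one, each interval of length $\delta_n$ contains at least a constant times $\delta_n^{-2}$ examination times. At one of them $|\wh\Lambda\{t\}|\lesssim\delta_n^2$, which gives (b).

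For (c), put $j_{t,t'}=\sum_lJ_l1(t\le\tau_l<t')$ and $f=\wh B(t')-\wh B(t)+j_{t,t'}$. If a subject has no examination in $[t,t')$, the two insertions are separated by matrices of the form $I+O(\sigma[t,t'])$. Then $|f|\lesssim\sigma[t,t']$, by the argument for Lemma~\ref{Lprod}(i). Otherwise Lemma~\ref{Lemp}(ii) gives $|f|\lesssim t'-t+\min(1,n^{-1/5}/\omega)$. By Condition \ref{c4},
\[
\|f\|\lesssim\sigma[t,t']+\{(t'-t)n^{-2/5}\log n\}^{1/2}\lesssim\sigma[t,t']+\delta_n .
\]
Lemma~\ref{Lemp}(i) now bounds $(\PP_n-P_{\wh\psi})f$. Lemma~\ref{Lexp} and Condition \ref{c4} give
\[
P_{\wh\psi}j_{t,t'}=\int_t^{t'}M\wh\Delta+O_p\{\delta_n(t'-t)+\delta_n^2\},
\]
and (c) follows.

Let $\Delta^*=\wh\Lambda-\Lambda^*$ and $I_x=(t_*-x,t_*+x)\cap[0,\tau]$. We prove $\sup_{I_x}|\Delta^*|\le\varepsilon x$ by downward induction over the scales $x=4^k\ell\le t_0$. At the largest scale it holds by uniform consistency. Assume it at scale $x$, so that $\sigma(I_x)\lesssim x$, and put
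\[
V(t)=U(t_*)+\int_{t_*}^tM\Delta^* .
\]
By (c) and \eqref{noise}, $|U-V|\lesssim\varepsilon^4x^2$ on $I_x$. Also $|\partial_tV|\lesssim\varepsilon x$ there. By (a) and (b), $V_e\lesssim\varepsilon^4x^2$ on $I_x$, and $-V_e\lesssim\varepsilon^4x^2$ at the jumps of $\wh\Lambda_e$. Since the slope of $\Lambda^*$ is bounded below, every point of $I_x$ lies within $O(\varepsilon x)$ of such a jump. Therefore $|V|\lesssim\varepsilon^2x^2$ on $I_x$.

Let $\zeta$ be a cutoff that equals one on $I_{x/2}$, vanishes at $t_*\pm x$, and has derivative $O(1/x)$. Put $\mathcal N=\int\zeta^2|\Delta^*|^2dt$. Integration by parts gives
\begin{align*}
\mathcal N\lesssim\int\zeta^2\Delta^{*\T}dV
&=\zeta(\tau)^2V(\tau)^\T\wh\Delta(\tau)-\int\zeta^2V^\T d\wh\Lambda+\int\zeta^2V^\T d\Lambda^*-2\int\zeta(\partial_t\zeta)V^\T\Delta^*dt\\
&\lesssim\varepsilon^4x^3+\varepsilon^2x^{3/2}\mathcal N^{1/2}.
\end{align*}
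Thus $\mathcal N\lesssim\varepsilon^4x^3$. Suppose that $|\Delta^*_e(t)|=y$ at some $t\in I_{x/4}$. By monotonicity, either $|\Delta_e^*|\ge y/2$ on an interval of length $\asymp y$ in $I_{x/2}$, or $y\le2|\wh\Delta(\tau)|$. In both cases $y\lesssim\varepsilon^{4/3}x$. For small $\varepsilon$, this gives $|\Delta^*|\le\varepsilon x/4$ on $I_{x/4}$ and completes the induction. The bound on $U(t_*)=V(t_*)$ is the bound on $V$ at $x=\ell$.
\end{proof}

\begin{lemma}\label{Lflex}
Let $g^\circ\in L_2(\PP)$ be orthogonal to all nuisance scores, and let $\langle g^\circ,C_{ef}(t)\rangle\ne0$ for some $e,f$ and $t\in(0,\tau)$. For every $\alpha>0$, there are $\kappa\in(0,1)$ and data-dependent parameters $\psi_y$, $0<y\le1$, with the same jump times as $\wh\psi$ and $h(\psi_y)=O_p(\delta_n)$, that have the following property. For each fixed $y$ and each bounded $g$ with $\|g-g^\circ\|\le\kappa$, with probability at least $1-\alpha-o(1)$,
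\[
L_n(\psi_y)-L_n(\wh\psi)\ge-y^2/\kappa,\qquad n^{1/2}(P_{\psi_y}-P_{\wh\psi})g\ge\kappa y .
\]
\end{lemma}

\begin{proof}
Put $w^g_{ef}(t)=\langle g,C_{ef}(t)\rangle$, which is antisymmetric in $(e,f)$. For bounded $g$ it is Lipschitz on $(0,\tau)$, because $p_0C_{ef}$ is bounded and is Lipschitz between examinations. Away from zero, $|w^g-w^{g^\circ}|\lesssim\|g-g^\circ\|$. So $w^{g^\circ}$ is continuous. We may assume that $w^{g^\circ}_{ef}$ is positive on a compact interval $I\subset[2t_0,\tau)$; if it is negative, the sign of $v$ below is reversed.

\emph{Good blocks.} Let $q\ge0$ be supported in $[0,1]$, equal to a constant $q_0>0$ on $[1/3,2/3]$, and Lipschitz with constant at most $\min\lambda_{0e}/2$. Fix a small $\varepsilon$. Choose $L$ so that $\Gamma_n\le\varepsilon^4L$ with probability at least $1-\alpha/2$, and put $\ell=L\delta_n$. Place a maximal family of disjoint blocks $(t_i-\ell,t_i+\ell)$ in $I$. Call block $i$ good if \eqref{noise} holds at $t_*=t_i$, with $\Lambda^*$ obtained by adding $\ell q\{(t-t_i)/\ell\}$ to $\Lambda_{0e}$. We claim that, with probability tending to one, a fixed positive fraction of the blocks is good.

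Let $W_i(z)=\ell^{-2}\{W(t_i+\ell z)-W(t_i)\}$. Take any sequence of indices $i=i_n$. By the functional central limit theorem, a subsequence of $W_i$ converges on compact sets to a Gaussian process. The limit has independent increments by Condition \ref{c4}, and its covariance density lies between two positive multiples of $L^{-3}$ times the identity. Along a further subsequence, the rescaled integral in \eqref{noise} converges to a bounded Lipschitz function.

The maximal inequality for the class of intervals gives $E\sup_{|z|\le z_0}|W_i(z)|\lesssim z_0^{1/2}$. Summing over dyadic ranges, the probability that \eqref{noise} fails at some $|z|>z_0$ is $O(z_0^{-3/2})$ for large $z_0$, uniformly in $i$ and $n$. The Gaussian limit has full support on compact sets and independent increments, so it satisfies the strict form of \eqref{noise} on the whole line with positive probability. It follows that $\liminf_n\min_i\Pr(\text{block $i$ is good})>0$.

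Now restrict \eqref{noise} to $|z|\le z_0$. By the joint central limit theorem, the restricted events for two blocks with disjoint ranges are asymptotically independent. Chebyshev's inequality gives a law of large numbers for these events. Letting $z_0\to\infty$ and applying Markov's inequality to the tail failures proves the claim.

\emph{The direction.} On a good block, Lemma~\ref{Lloc} shows that $\wh\Lambda_f$ gives mass at least $c_1\ell$ to each of
\[
I_i^+=(t_i+\ell/3,\,t_i+2\ell/3],\qquad I_i^-=(t_i-2\ell/3,\,t_i-\ell/3],
\]
where $c_1>0$ depends only on $\lambda_0$. On $I_i^+$, $\wh\Delta_e$ is within $\varepsilon\ell$ of $q_0\ell$. The other coordinates of $\wh\Delta$ on $I_i^+$, and all its coordinates on $I_i^-$, are within $\varepsilon\ell$ of zero. Let $dv_f$ be the multiple of $d\wh\Lambda_f$ with mass $\pm c_1\ell$ on $I_i^\pm$ for each good block, and zero elsewhere. Let the other coordinates of $v$ be zero. If the conclusions of Lemma~\ref{Lloc} fail, set $v=0$. Then $|dv_f|\le d\wh\Lambda_f$, $\|v\|_\infty\lesssim\delta_n$, and $v$ vanishes outside $I$. Define $\psi_y=(\wh\theta,\wh\Lambda+yn^{-1/6}v)$. From here on, constants may depend on $L$.

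\emph{The cost.} Take derivatives in the direction $(0,v)$ along this segment. By Lemma~\ref{Lprod}(iii) and (iv), $|\dot p|+|\ddot p|=O_p(\delta_n)\,p_0$ on $\{\omega\ge\delta_n\}$. With Lemma~\ref{Lprod}(i), this gives $h(\psi_y)=O_p(\delta_n)$ and $\|\dot p/p\|+\|\ddot p/p\|=O_p(\delta_n)$. By Lemmas~\ref{Lemp}(i) and \ref{Lprod}(ii), $\PP_n\{\ddot p/p-(\dot p/p)^2\}=O_p(\delta_n^2)$ uniformly on the segment. The first derivative of $L_n$ vanishes at $\wh\psi$, so
\[
L_n(\psi_y)-L_n(\wh\psi)=O_p(n\cdot y^2n^{-1/3}\cdot\delta_n^2)=O_p(1)\,y^2 .
\]

\emph{The gain.} Apply Lemma~\ref{Lexp} at $\psi_y$ and at $\wh\psi$, and subtract. Integrate the terms containing $v_f\,d\wh\Delta_{e'}$ by parts; the derivative of $w^g$ contributes $O_p(\delta_n^2)$. Since $n^{1/2}n^{-1/6}=\delta_n^{-1}$,
\begin{align*}
n^{1/2}(P_{\psi_y}-P_{\wh\psi})g=\frac y{\delta_n}\Bigl\{\langle g,s(0,v)\rangle
&+\sum_{e'\prec f}\int w^g_{e'f}\wh\Delta_{e'}(t)\,dv_f\\
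&+\sum_{f\prec e'}\int w^g_{e'f}\wh\Delta_{e'}(t-)\,dv_f\Bigr\}+o_p(1).
\end{align*}
Replacing $g$ by $g^\circ$ changes the expression in braces by $O(\delta_n\|g-g^\circ\|)$ and removes its first term. Each good block then contributes at least $c_1\ell^2\{q_0\min_Iw^{g^\circ}_{ef}-O(\varepsilon)\}$, where the last constant depends only on $g^\circ$ and $I$. We take $\varepsilon$ small enough that this is positive. The number of good blocks is at least a constant times $1/\ell$, so the total is at least a positive constant times $\delta_n$. Both conclusions hold for a sufficiently small $\kappa$.
\end{proof}

\begin{lemma}\label{Lcouple}
Let $g$ be bounded with mean zero given the design. The sample can be coupled with a sample of size $n$ from $(1+n^{-1/2}g)\,d\PP$ that has the same designs, in such a way that $n^{1/2}(\PP_n'-\PP_n)f\to\langle f,g\rangle$ in probability for every $f\in L_2(\PP)$. If a step parameter $\psi$ is a function of either one of the samples and $h(\psi)=O_p(\delta_n)$, then
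\[
L_n'(\psi)=L_n(\psi)+n^{1/2}P_\psi g+o_p(1).
\]
\end{lemma}

\begin{proof}
Write $g=g^+-g^-$, and let $O_i$ be the $i$th observation. Independently for each $i$, with probability $n^{-1/2}g^-(O_i)$, keep the design and redraw the states from the distribution proportional to $g^+p_0$. Otherwise set $O_i'=O_i$. The new observations have the required law, since $g^+$ and $g^-$ have the same mean given the design. The variable $n^{1/2}(\PP_n'-\PP_n)f$ has mean $\langle f,g\rangle$ and variance $O(n^{-1/2})$.

Let $\psi$ depend on the first sample, and let $\bar f$ denote the mean of $f$ under the redrawing distribution. Given the first sample, $\sum_i\{f(O_i')-f(O_i)\}$ has mean $n^{1/2}\PP_n\{g^-(\bar f-f)\}$. Moreover, $\PP\{g^-(\bar f-f)\}=\langle f,g\rangle$. The map $f\mapsto g^-\bar f$ is positive and bounded on $L_2(\PP)$, so it preserves brackets.

Let $f_\psi$ be $\log(p_\psi/p_0)$, truncated at $\pm\log2$ and multiplied by $1(\omega\ge\delta_n)$. On $\Psi_n$ we have $\|f_\psi\|\lesssim\delta_n$ and $\langle f_\psi,g\rangle=P_\psi g+O(\delta_n^2)$. By Lemma~\ref{Lprod}(iv) and \eqref{max}, the conditional mean for $f=f_\psi$ is $n^{1/2}P_\psi g+O_p(n^{1/2}\delta_n^2)$. The same argument for $f_\psi^2$ bounds the conditional variance by $O_p(n^{1/2}\delta_n^2)=o_p(1)$. Applied to $1-\chi_\psi$, it shows that the conditional expected number of redrawn pairs with $\chi_\psi=0$ at either member is $o_p(1)$. With probability tending to one, $f_\psi$ therefore equals $\log(p_\psi/p_0)$ on all redrawn pairs. This proves the claim in the first case.

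Given the second sample, the $i$th observation was redrawn with probability $g^+/(n^{1/2}+g^+)$, evaluated at $O_i'$, and its original states have the distribution proportional to $g^-p_0$. The same argument applies. Replacing this probability by $n^{-1/2}g^+$ changes the conditional mean by $O_p(\delta_n)$.
\end{proof}

\begin{lemma}\label{LH}
Under Condition \ref{c7}, $\wt s$ is bounded, and $H$ has a version of bounded variation that is Lipschitz near zero with $H(0)=0$.
\end{lemma}

\begin{proof}
Consider one component of $\wt s$, and put $Y_l=\wt s+J_l^\T H(\tau_l)$. By \eqref{score}, the orthogonality of $\wt s$ to every $s(0,v)$ implies that, for almost every $t\in(0,\tau)$,
\[
H(t)=M(t)^{-1}\{F_1(t)-F_2(t)\},
\]
where
\[
F_1(t)\,dt=\sum_lE(J_lY_l;\tau_l\in dt),\qquad F_2(t)=E\{\wt s\,\partial_tB(t)\}.
\]
By \eqref{kern} and Condition \ref{c4},
\[
|F_1(t)|\lesssim1+t^{-1}\int_0^t|H|\lesssim t^{-1/2},\qquad |F_2(t)|\le\|\wt s\|\,\|\partial_tB(t)\|\lesssim t^{-1/2}.
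\]
Since $|M(t)^{-1}|\lesssim t$, we get $|H(t)|\lesssim t^{1/2}$, and hence $|\wt s|\lesssim\tau_1^{-1/2}$. As $p_0\partial_tB$ is bounded, $F_1$ and $F_2$ are then bounded. So $|H(t)|\lesssim t$, and $\wt s$ and the $Y_l$ are bounded.

Under Condition \ref{c7}, $p_0\partial_tB$ is Lipschitz between examinations, so $F_2$ is Lipschitz. The functions $F_1$ and $M$ are integrals, against the design density, of the sums of $p_0J_lY_l$ and $p_0J_lJ_l^\T$ over the states. Differentiating $p_0$ or a numerator in \eqref{kern} with respect to $\tau_l$ inserts at most one more factor $Q$. This worsens its bound by at most a factor $1/\tau_1$ if $l=1$, and by a constant otherwise. As functions of $t=\tau_l$, the two integrands are therefore $O(1)$ and $O(1/t)$, with derivatives $O(1/t)$ and $O(1/t^2)$. By Condition \ref{c7}, $F_1$ and $M$ have bounded variation away from zero. Near zero they are locally Lipschitz, with these same bounds on their derivatives. Substitution in the formula for $H$ gives the result.
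\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em}
\item Bickel, P. J., Klaassen, C. A. J., Ritov, Y. and Wellner, J. A. (1993), \emph{Efficient and Adaptive Estimation for Semiparametric Models}, Johns Hopkins University Press.
\item Chatterjee, S. (2019), A general method for lower bounds on fluctuations of random variables, \emph{Annals of Probability} 47, 2140--2171.
\item Gomon, D. and Putter, H. (2024), Non-parametric estimation of transition intensities in interval censored Markov multi-state models without loops, arXiv:2409.07176.
\item Groeneboom, P., Maathuis, M. H. and Wellner, J. A. (2008), Current status data with competing risks: Consistency and rates of convergence of the MLE; Limiting distribution of the MLE, \emph{Annals of Statistics} 36, 1031--1063 and 1064--1089.
\item Gu, Y., Zeng, D., Heiss, G. and Lin, D. Y. (2022), Maximum likelihood estimation for semiparametric regression models with interval-censored multi-state data, arXiv:2209.07708. Published in \emph{Biometrika} 111 (2024), 971--988. All comments and numbering here refer to the arXiv version.
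\item Gu, Y., Zeng, D. and Lin, D. Y. (2025), Semiparametric regression analysis of interval-censored multi-state data with an absorbing state, \emph{Journal of the American Statistical Association}, doi:10.1080/01621459.2024.2448858.
\item Huang, J. (1996), Efficient estimation for the proportional hazards model with interval censoring, \emph{Annals of Statistics} 24, 540--568.
\item Lyons, T. J. (1998), Differential equations driven by rough signals, \emph{Revista Matem\'atica Iberoamericana} 14, 215--310.
\item Malov, S. V. (2019), Uniform convergence rate of nonparametric maximum likelihood estimator for the current status data with competing risks, arXiv:1909.06164.
\item Sussmann, H. J. (1991), Limits of the Wong--Zakai type with a modified drift term, in \emph{Stochastic Analysis}, Academic Press, 475--493.
\item van der Vaart, A. W. and Wellner, J. A. (1996), \emph{Weak Convergence and Empirical Processes}, Springer.
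\item Zeng, D., Gao, F. and Lin, D. Y. (2017), Maximum likelihood estimation for semiparametric regression models with multivariate interval-censored data, \emph{Biometrika} 104, 505--525.
\item Zeng, D., Mao, L. and Lin, D. Y. (2016), Maximum likelihood estimation for semiparametric transformation models with interval-censored data, \emph{Biometrika} 103, 253--271.
\end{list}

\end{document}
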